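\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{maintheorem}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\nn}{{\boldsymbol{n}}}
\newcommand{\ba}{{\boldsymbol{a}}}
\newcommand{\bb}{{\boldsymbol{b}}}
\newcommand{\ii}{{\boldsymbol{i}}}
\newcommand{\ov}{\overline}
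\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Flat}{Flat}
\DeclareMathOperator{\Coef}{Coef}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Quotients of Spatial Partition Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Faroß proved that the projective version of a spatial partition quantum group is again one. We extend this to every quotient generated by the ranges of finitely many partitions. Conversely, we show that in bounded degree no other quotient is spatial uniformly in the dimension. For large families of easy quantum groups we treat all quotients. Closure under arbitrary quotients turns out to be false. We deduce this from a structure theorem for classical spatial partition groups, which also shows that the only non-abelian simple ones are $PU_N$ and, for odd $N$, $PO_N$.
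\end{abstract}

\maketitle

\section{Introduction}

The easy quantum groups of Banica--Speicher~\cite{BS} and Tarrago--Weber~\cite{TW} are the compact matrix quantum groups whose intertwiners are spanned by the linear maps $T_p$ of a category of set partitions. Cébron--Weber~\cite{CW} replaced every point of a partition by a column of $m$ points. A category $\CC$ of such spatial partitions and a suitable tuple $\nn=(n_1,\dots,n_m)$ determine a quantum group $G_\nn(\CC)$, whose fundamental representation $u$ acts on $\C^{n_1}\otimes\dots\otimes\C^{n_m}$. We call a compact quantum group \emph{spatial} if it is isomorphic to some $G_\nn(\CC)$. The isomorphism need not respect a given fundamental representation.

The additional levels make this class more stable than the class of easy quantum groups. It contains glued products~\cite{CW}. Moreover, Faroß~\cite{F24,F25} showed that if $G$ is spatial, then so is the quantum group $G^z$ generated by any tensor product $u^z$ of copies of $u$ and $\ov u$. His main theorem is the case of the projective version $PG$, which is generated by $u\otimes\ov u$.

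These are examples of quotients. Throughout, a \emph{quotient} of $G$ is the compact matrix quantum group $G^w$ generated by the coefficients of a finite-dimensional unitary representation $w$ of $G$. Quotients of free easy quantum groups were studied by Freslon--Weber~\cite{FW24}, using the modules of projective partitions of~\cite{FTW}. See also Hoshino--Kitamura~\cite{HK} for free unitary quantum groups. Here we ask which quotients of a spatial quantum group are spatial.

\subsection*{Main results}

Let $G=G_\nn(\CC)$. For $p\in\CC$, the range of $T_p$ carries a representation $u_p$ of $G$. If $S\subseteq\CC$ is finite, we write $G^S$ for the quotient generated by all $u_p$ with $p\in S$ and call it a \emph{partition quotient}. We abbreviate $G^{\{p\}}$ to $G^p$.

\begin{maintheorem}[Theorem~\ref{thm:closure}]\label{main1}
Every partition quotient of a spatial partition quantum group is spatial. More precisely, there is a partition $p\in\CC$, depending only on $S$, such that
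\[
 G^S=G^p\cong G_{\nn_p}(\CC_p).
\]
Here $\CC_p$ is an explicit category with one level for each through-block of $p$.
\end{maintheorem}

The theorem of Faroß, including his description of the category, is the case where $p$ is an identity partition.

Our second result is a converse. A category $\CC$ defines a whole family $G_k:=G_{k\nn}(\CC)$, $k\geq1$, and $g\mapsto g\otimes 1$ gives embeddings $G_k\subseteq G_{k\ell}$. We say that quotients $H_k$ of $G_k$ have \emph{bounded degree} if they are generated by subrepresentations of tensor products $u^z$ whose length is bounded independently of $k$.

\begin{maintheorem}[Theorem~\ref{thm:tower}]\label{main2}
For quotients $H_k$ of $G_k$ of bounded degree, the following are equivalent.
\begin{enumerate}[(a)]
\item There are $\DD$, $\nn'$ and isomorphisms $H_k\cong G_{k\nn'}(\DD)$ under which the quotient maps commute with the embeddings.
\item Each embedding $G_k\subseteq G_{k\ell}$ induces an embedding $H_k\subseteq H_{k\ell}$.
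\item There is $p\in\CC$ with $H_k=G_k^p$ for all $k$.
\end{enumerate}
\end{maintheorem}

Thus Theorem~\ref{main1} is optimal for constructions that are uniform in the dimension in this sense. In a single dimension, further quotients can be spatial for a different reason. Combining both mechanisms, we treat all quotients of many easy quantum groups.

\begin{maintheorem}[Theorems~\ref{thm:nc} and~\ref{thm:gt}]\label{main3}
Let $\CC$ be a category on one level.
\begin{enumerate}
\item Let $n\geq4$. If $\CC$ is noncrossing and either consists of pair partitions or contains the four-block ${\circ}{\bullet}{\circ}{\bullet}$, then every quotient of $G_n(\CC)$ is spatial.
\item Let $n\geq5$. If $\CC$ is a group-theoretical orthogonal category, then every quotient of $G_n(\CC)$ is spatial or the dual of a discrete group.
\end{enumerate}
\end{maintheorem}

The first part builds on~\cite{FW24} and covers $O_n^+$, $U_n^+$, $S_n^+$ and the quantum reflection groups $H_n^{s+}$. By the classification of Raum--Weber~\cite{RW15,RW16}, the second part covers all but countably many of the uncountably many orthogonal categories.

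One might now hope that every quotient of a spatial quantum group is spatial. We disprove this. Since all choices of $m$, $\nn$ and $\CC$ have to be excluded, we need an obstruction that depends only on the abstract quantum group. It comes from a structure theorem in the classical case, Theorem~\ref{thm:structure}.

\begin{maintheorem}[Section~\ref{sec:consequences}]\label{main4}
\leavevmode
\begin{enumerate}
\item No non-abelian finite simple group is spatial. A compact connected Lie group with simple Lie algebra is spatial if and only if it is isomorphic to $PU_N$ with $N\geq2$ or to $PO_N$ with $N\geq3$ odd.
\item For a connected spatial group $G$, the group $G/Z(G)$ is spatial if and only if $G$ has no simple factor of type $C_k$ with $k\geq3$. Such factors occur.
\item Some free orthogonal quantum groups $O^+(F_\sigma)$ from~\cite{F24}, and some noncrossing easy quantum groups, have quotients that are not spatial.
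\end{enumerate}
\end{maintheorem}

We do not obtain a general criterion for a single quotient in a single dimension to be spatial.

\subsection*{Overview}

Section~\ref{sec:prelim} collects the background. In Section~\ref{sec:comb} we construct the categories $\CC_p$, and in Section~\ref{sec:quotients} we use them to prove Theorems~\ref{main1} and~\ref{main2}. Easy quantum groups are the subject of Section~\ref{sec:easy}. Section~\ref{sec:negative} contains the structure theorem and the counterexamples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The letters $x,y,z$ denote words in the colors $\circ$ and $\bullet$, and $1$ is the empty word. We write $|x|$ for the length of $x$ and $c(x)$ for the number of white letters minus the number of black letters. The word $\ov x$ arises from $x$ by reversing the order and exchanging the colors.

Let $[n]:=\{1,\dots,n\}$. For a possibly empty tuple $\ba=(a_1,\dots,a_t)$ of positive integers, put $[\ba]:=[a_1]\times\dots\times[a_t]$ and $\C^\ba:=\C^{a_1}\otimes\dots\otimes\C^{a_t}$. We use the standard basis $(e_\ii)_{\ii\in[\ba]}$ to identify $E=\C^\ba$ with its conjugate space, and we identify $\End(E)$ with $E\otimes\ov E$. The circle group is $\T$, and $Sp(k)\subseteq U_{2k}$ is the compact symplectic group.

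\subsection{Compact quantum groups and their quotients}

We describe a compact quantum group $G$ by its Hopf $*$-algebra $\OO(G)$, see~\cite{NT}. Isomorphisms are isomorphisms of Hopf $*$-algebras. Representations are finite-dimensional and unitary. All quantum groups in this paper are of Kac type, so the entrywise adjoint $\ov w$ of a representation $w$ is again unitary. We put $w^\circ:=w$, $w^\bullet:=\ov w$ and $w^x:=w^{x_1}\otimes\dots\otimes w^{x_{|x|}}$.

Let $\Coef(w)$ be the span of the coefficients of $w$, and let $\OO(G^w)\subseteq\OO(G)$ be the unital $*$-algebra it generates. The representations of $G^w$ form the class $\langle w\rangle$ obtained from $w$ and the trivial representation by tensor products, conjugates, direct sums, subrepresentations and equivalence. Intertwiners between them are the same for $G^w$ and for $G$. See~\cite[Lemma~2.1]{V}.

The \emph{classical version} $G_\cl$ is the compact group of $*$-characters of $\OO(G)$. Its Hopf $*$-algebra is the abelianization of $\OO(G)$.

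\subsection{Partitions and linear maps}

A \emph{partition from $\ba$ to $\bb$} has upper points of weights $a_1,a_2,\dots$ and lower points of weights $b_1,b_2,\dots$. The points are divided into blocks, and points in the same block have the same weight. A \emph{through-block} contains points of both rows, and $t(p)$ is the number of through-blocks of $p$.

The \emph{partition map} $T_p\colon\C^\ba\to\C^\bb$ has entry $1$ at each labeling of the points that is constant on blocks, and entry $0$ elsewhere. If $\ba$ is empty, we call $T_p$ a \emph{partition vector}. The usual operations on partitions satisfy
\[
 T_p\otimes T_q=T_{p\otimes q},\qquad T_p^*=T_{p^*},\qquad T_pT_q=\lambda T_{pq},
\]
where $\lambda>0$ is the product of the weights of the removed loops. In particular,
\begin{equation}\label{eq:nonzero}
 \text{a product of partition maps is never zero.}
\end{equation}
If all weights are at least the total number of points, then the maps $T_p$ are linearly independent.

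\subsection{Spatial partition quantum groups}

Let $\nn=(n_1,\dots,n_m)$. We write $\PP^\nn(x,y)$ for the set of partitions from the $|x|$-fold repetition of $\nn$ to its $|y|$-fold repetition. Each copy of $\nn$ is a \emph{column} with $m$ \emph{levels}, and the columns are colored by $x$ and $y$. These are the $\nn$-graded spatial partitions of~\cite{CW,F24}.

A \emph{category} is a subset $\CC\subseteq\PP^\nn$ which is closed under tensor product, composition and involution, and contains all identities $\id_x$ and the two \emph{duality partitions}. The latter lie in $\PP^\nn(1,{\circ}{\bullet})$ and $\PP^\nn(1,{\bullet}{\circ})$ and join the two columns level by level. The more general duality partitions of~\cite{F24} lead to the same quantum groups by~\cite[Theorem~1]{F24}. A category is closed under rotating columns from one row to the other. Hence it is closed under $p\mapsto\ov p$, which reverses the order of the columns in both rows and exchanges the colors.

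\begin{theorem}[\cite{W88,CW,F24}]\label{thm:tk}
Let $\CC\subseteq\PP^\nn$ be a category. Let $\OO(G_\nn(\CC))$ be the universal unital $*$-algebra generated by the entries of a matrix $u$ on $\C^\nn$ such that $u$ and $\ov u$ are unitary and $T_pu^x=u^yT_p$ for all $p\in\CC(x,y)$. This defines a compact matrix quantum group with
\[
 \Hom(u^x,u^y)=\Span\{T_p\mid p\in\CC(x,y)\}\qquad\text{for all }x,y,
\]
and these spaces determine the pair $(G_\nn(\CC),u)$.
\end{theorem}

It suffices to impose the relations for a generating set of $\CC$.

\begin{lemma}\label{lem:criterion}
\leavevmode
\begin{enumerate}
\item Let $w$ be a representation of $G$ on $\C^\ba$. If every space $\Hom(1,w^x)$ is spanned by partition vectors, then $G^w$ is spatial.
\item If $G$ is spatial, then so is $G_\cl$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the partitions in $\PP^\ba$ whose maps are intertwiners form a category. By rotation, their maps span all spaces $\Hom(w^x,w^y)$. For (2), add to the category the partitions that exchange two columns. Their relations say that the algebra is commutative.
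\end{proof}

We allow $m=0$. By the first part of the lemma, this gives the same quantum groups as a single level of weight one.

\section{Combinatorics of embeddings}\label{sec:comb}

In this section, we attach to each partition in a category a new category whose levels are its through-blocks.

\subsection{Embeddings}

\begin{definition}
A partition $j$ is an \emph{embedding} if $j^*j=\id$. Equivalently, every upper point lies in a through-block that contains no other upper point.
\end{definition}

Tensor products and compositions of embeddings are embeddings, and the map $T_j$ of an embedding is a positive multiple of an isometry.

Let $p\in\PP^\nn(x,z)$. Order its through-blocks by their first lower points, and let $\nn_p$ be the tuple of their weights. Keep the lower row of $p$, and replace the upper row by a single point in each through-block. This gives an embedding $j_p$ with upper weights $\nn_p$, and
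\begin{equation}\label{eq:through}
 pp^*=j_pj_p^*.
\end{equation}
This is the through-block decomposition of Freslon--Weber~\cite{FW16}. By~\eqref{eq:through}, the maps $T_p$, $T_{pp^*}$ and $T_{j_p}$ have the same range.

\subsection{Compressing a category}

Fix a category $\CC\subseteq\PP^\nn$ and $p\in\CC$ with lower colors $z$. Put $z_\circ:=z$, $z_\bullet:=\ov z$ and $j_\circ:=j_p$. Let $j_\bullet$ be obtained from $j_p$ by reversing the order of the lower columns, while the upper points stay in place. For a word $x$, let $z_x$ be the concatenation of the words $z_{x_i}$, and let $j_x$ be the tensor product of the embeddings $j_{x_i}$.

\begin{definition}
The \emph{compression} of $\CC$ by $p$ is given by
\[
 \CC_p(x,y):=\{q\in\PP^{\nn_p}(x,y)\mid j_y\,q\,j_x^*\in\CC(z_x,z_y)\}.
\]
\end{definition}

For $p=\id_z$, the map $q\mapsto j_yqj_x^*$ is the functor $\Flat_{m,z}$ of~\cite{F24}, so $\CC_p=\Flat_{m,z}^{-1}(\CC)$. For general $p$, this map does not preserve identities. Nevertheless, we have the following.

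\begin{proposition}\label{prop:compression}
The set $\CC_p$ is a category, and
\[
 \CC_p(x,y)=\{j_y^*\,r\,j_x\mid r\in\CC(z_x,z_y)\}.
\]
\end{proposition}
\begin{proof}
Since $j_x^*j_x=\id$, the map $q\mapsto j_yqj_x^*$ respects tensor products, compositions and involutions. Hence $\CC_p$ is closed under them. The partition $j_xj_x^*$ is a tensor product of copies of $pp^*$ and $\ov{pp^*}$. It therefore lies in $\CC$, which means that $\id_x\in\CC_p$.

Let $\sqcap\in\PP^{\nn_p}(1,{\circ}{\bullet})$ be the duality partition, and let $\sqcap_z\in\CC(1,z\ov z)$ consist of nested duality partitions. Sliding $j_\bullet$ to the other side of $\sqcap$ gives $(\id\otimes j_\bullet)\,{\sqcap}=(j_\circ^*\otimes\id)\,{\sqcap_z}$. Thus
\[
 j_{{\circ}{\bullet}}\,{\sqcap}=(pp^*\otimes\id_{\ov z})\,{\sqcap_z}\in\CC.
\]
The same argument applies to the other duality partition.

Finally, each $q\in\CC_p(x,y)$ equals $j_y^*(j_yqj_x^*)j_x$. Conversely, if $q=j_y^*rj_x$ with $r\in\CC$, then $j_yqj_x^*=(j_yj_y^*)\,r\,(j_xj_x^*)\in\CC$.
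\end{proof}

\section{From partitions to quotients}\label{sec:quotients}

We now show that compressed categories describe partition quotients. Afterwards, we characterize these quotients by their behavior under a change of dimension.

\subsection{Partition quotients}

Let $G=G_\nn(\CC)$, and let $p\in\CC$ have lower colors $z$. Let $J_p$ be the isometry obtained by normalizing $T_{j_p}$. Since $J_pJ_p^*$ is a multiple of the intertwiner $T_{pp^*}$, the matrix
\[
 u_p:=J_p^*\,u^z\,J_p
\]
is a representation on $\C^{\nn_p}$. It is equivalent to the restriction of $u^z$ to the range of $T_p$. In contrast to~\cite{FW16}, we do not remove the ranges of smaller partitions.

\begin{proposition}\label{prop:single}
The quantum group $G^p$ with fundamental representation $u_p$ is $G_{\nn_p}(\CC_p)$.
\end{proposition}
\begin{proof}
Put $w:=u_p$, and let $J_x$ be the normalization of $T_{j_x}$. We have $J_\circ w=u^zJ_\circ$. The matrix $J_\circ$ is real, so taking entrywise adjoints gives $J_\circ\ov w=\ov{u^z}J_\circ$. The unitary $R$ that reverses the order of the columns satisfies $R\,\ov{u^z}=u^{\ov z}R$ and $RJ_\circ=J_\bullet$. Hence $J_\bullet\in\Hom(\ov w,u^{\ov z})$. Taking tensor products, we see that $J_x$ is an isometry in $\Hom(w^x,u^{z_x})$. Therefore
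\[
 \Hom(w^x,w^y)=J_y^*\Hom(u^{z_x},u^{z_y})J_x
 =\Span\{T_{j_y^*rj_x}\mid r\in\CC(z_x,z_y)\}.
\]
Proposition~\ref{prop:compression} and Theorem~\ref{thm:tk} finish the proof.
\end{proof}

Partitions do not provide direct sums, so a further argument is needed for several generators.

\begin{theorem}\label{thm:closure}
For every finite $S\subseteq\CC$ there is $p\in\CC$, not depending on $\nn$, such that $G^S=G^p$. In particular, $G^S\cong G_{\nn_p}(\CC_p)$ is spatial.
\end{theorem}
\begin{proof}
If $S$ is empty, take the empty partition. Otherwise, induction reduces us to $S=\{p,q\}$. We have $u_{p\otimes q}=u_p\otimes u_q$, and the previous proof shows that $u_{\ov p}$ is equivalent to $\ov{u_p}$. Since $u_q$ is contained in $u_q\otimes u_p\otimes\ov{u_p}$, the quotient $G^{\{p,q\}}$ is unchanged by the moves
\[
 (p,q)\mapsto(q,p),\qquad (p,q)\mapsto(\ov p,q),\qquad (p,q)\mapsto(p,q\otimes p).
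\]
Let $c(p)$ be the value of $c$ on the lower colors of $p$. Then $c(\ov p)=-c(p)$ and $c(q\otimes p)=c(q)+c(p)$. By the Euclidean algorithm, we may assume that $c(q)=0$.

Let $y$ be the word of lower colors of $q$. As $c(y)=0$, it arises from the empty word by repeatedly inserting ${\circ}{\bullet}$ or ${\bullet}{\circ}$. The duality partitions thus give some $r\in\CC(1,y)$. The vector $T_qT_q^*T_r$ is fixed, lies in the range of $T_q$, and is nonzero by~\eqref{eq:nonzero}. So $u_q$ contains the trivial representation, and $u_p$ is contained in $u_{p\otimes q}$. Since $u_q$ is contained in $\ov{u_p}\otimes u_{p\otimes q}$, we conclude that $G^{\{p,q\}}=G^{p\otimes q}$. None of the moves depends on $\nn$. Now apply Proposition~\ref{prop:single}.
\end{proof}

\begin{example}
For $p=\id_z$ we get $G^z$, and for $p=\id_{{\circ}{\bullet}}$ we get $PG$. Other partitions give more quotients. Let $G=\Z_2\wr S_n$ with $n\geq3$, and let $p$ be a single block with two upper and two lower points. Then $u_p=(u_{ij}^2)$ and $G^p=S_n$. This is not of the form $G^z$, because for $z\neq1$ the kernel of $u^z$ consists of scalars.
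\end{example}

\subsection{Changing the dimension}

The sets $\PP^\nn$ and $\PP^{\ell\nn}$ consist of the same diagrams, so we now record the weights in a superscript. Identify $\C^{\ell n}$ with $\C^n\otimes\C^\ell$ on every level. After reordering tensor factors,
\begin{equation}\label{eq:kronecker}
 T_p^{(\ell\nn)}=T_p^{(\nn)}\otimes T_p^{(\ell)},
\end{equation}
where in $T_p^{(\ell)}$ all points have weight $\ell$. By Theorem~\ref{thm:tk}, there is a surjective Hopf $*$-homomorphism
\[
 \alpha_\ell\colon\OO(G_{\ell\nn}(\CC))\to\OO(G_\nn(\CC)),\qquad u\mapsto u\otimes1,
\]
where $1$ is the identity matrix on $(\C^\ell)^{\otimes m}$. This is the embedding $g\mapsto g\otimes1$ from the introduction. For large $\ell$, it splits a linear combination of partitions into its terms.

\begin{lemma}\label{lem:split}
Let $\ell\geq2m|x|$, and let $w$ be a subrepresentation of the representation $u^x$ of $G_{\ell\nn}(\CC)$. Write the projection onto $w$ as $P=\sum_{p\in S}\lambda_pT_p^{(\ell\nn)}$ with $S\subseteq\CC(x,x)$ and all $\lambda_p\neq0$. Then
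\[
 \alpha_\ell(\Coef(w))=\sum_{p\in S}\Coef(u_p)\subseteq\OO(G_\nn(\CC)).
\]
\end{lemma}
\begin{proof}
The space $\Coef(w)$ is spanned by the entries of $u^xP$. By~\eqref{eq:kronecker}, $\alpha_\ell$ maps this matrix to
\[
 \sum_{p\in S}\lambda_p\,\big(u^xT_p^{(\nn)}\big)\otimes T_p^{(\ell)}.
\]
The scalar matrices $T_p^{(\ell)}$ are linearly independent. Hence the entries of the sum span the same space as the entries of all $u^xT_p^{(\nn)}$ with $p\in S$. For each $p$, the latter span $\Coef(u_p)$.
\end{proof}

\begin{theorem}\label{thm:tower}
Let $d\geq0$. For each $k\geq1$, let $H_k$ be a quotient of $G_k:=G_{k\nn}(\CC)$ generated by subrepresentations of representations $u^x$ with $|x|\leq d$. The following are equivalent.
\begin{enumerate}[(a)]
\item There are a category $\DD\subseteq\PP^{\nn'}$ and isomorphisms $\theta_k$ from $\OO(G_{k\nn'}(\DD))$ onto $\OO(H_k)$ with $\alpha_\ell\theta_{k\ell}=\theta_k\alpha_\ell$ for all $k,\ell$.
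\item $\alpha_\ell(\OO(H_{k\ell}))=\OO(H_k)$ for all $k,\ell$.
\item There is $p\in\CC$ with $H_k=G_k^p$ for all $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (a) implies (b) because the maps $\alpha_\ell$ for $\DD$ are surjective.

Assume (b). For each $k$, expand the projections onto the generating subrepresentations of $H_k$ in partition maps, and let $S_k$ be the set of partitions with a nonzero coefficient. All $S_k$ lie in the finite set $\bigcup_{|x|\leq d}\CC(x,x)$. So there is a set $S$ with $S_{r!}=S$ for infinitely many $r$. Given $k$, choose such an $r$ for which $\ell:=r!/k$ is an integer and $\ell\geq2md$. By (b) and Lemma~\ref{lem:split},
\[
 \OO(H_k)=\alpha_\ell(\OO(H_{r!}))=\OO(G_k^S).
\]
Theorem~\ref{thm:closure} now gives (c).

Assume (c). Take $\DD:=\CC_p$ and $\nn':=\nn_p$, and let $\theta_k$ be given by Proposition~\ref{prop:single}. The factorization~\eqref{eq:kronecker} also holds for $T_{j_p}$, and hence for $J_p$. Thus $\alpha_\ell$ maps $u_p$ to $u_p\otimes1$, which proves (a).
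\end{proof}

\section{Quotients of easy quantum groups}\label{sec:easy}

In this section, we consider arbitrary quotients of two families of easy quantum groups. In the first family they are partition quotients. In the second we use a number of levels that grows with $n$.

\subsection{Noncrossing categories}

The first assertion of the next theorem is a form of the correspondence of Freslon--Weber~\cite[Section~3]{FW24} between quotients and modules of projective partitions. Their argument also passes through representations like the $w_i\otimes\ov{w_i}$ below. The correspondence is stated there for all noncrossing categories, but some restriction is needed. In Example~\ref{ex:easy}, the class $\langle v\rangle$ does not contain $\chi$, although $v$ and $\chi$ correspond to $\id_\circ$ and to a partition dominated by $\id_\circ$. We therefore give a complete proof.

\begin{theorem}\label{thm:nc}
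Let $n\geq4$, and let $\CC$ be a noncrossing category on one level. Assume that
\begin{enumerate}[(i)]
\item all blocks of all partitions in $\CC$ have size two, or
\item $\CC(1,{\circ}{\bullet}{\circ}{\bullet})$ contains the partition with a single block.
\end{enumerate}
Then every quotient of $G_n(\CC)$ is a partition quotient. In particular, it is spatial.
\end{theorem}
\begin{proof}
Let $\pi$ be irreducible. Choose $p\in\CC$ such that $u_p$ contains $\pi$ and $t:=t(p)$ is minimal. We may assume $p=pp^*$. By Theorem~\ref{thm:closure}, it suffices to show that $u_p\in\langle\pi\rangle$. This is clear if $t=0$, so let $t\geq1$.

\emph{Step 1: A product vector in $\pi$.}
By Proposition~\ref{prop:single}, $\End(u_p)$ is spanned by maps $T_q$ with $q=j_p^*rj_p$ and $r\in\CC$. Each such $q$ is a noncrossing partition with $t$ upper and $t$ lower points. Thus $q=\id$ or $t(q)<t$. In the second case, the range of $T_q$ is equivalent to $u_{j_pqj_p^*}$, which does not contain $\pi$ by minimality. So the projection onto a copy of $\pi$ has the form
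\[
 P=\lambda\id+\sum_{t(q)<t}\lambda_qT_q\qquad\text{with }\lambda\neq0.
\]
Put $\xi_i:=e_1-e_2$ for odd $i$, $\xi_i:=e_3-e_4$ for even $i$, and $\xi:=\xi_1\otimes\dots\otimes\xi_t$. If $t(q)<t$, then $q$ has an upper singleton or two adjacent upper points in one block. Indeed, if no two upper points share a block, one of them is a singleton. Otherwise, take two upper points of one block at minimal distance; any point between them is a singleton. In both cases $T_q\xi=0$. Hence $P\xi=\lambda\xi$, and $\xi$ lies in the range of $P$.

\emph{Step 2: Intertwiners.}
Cutting $p$ between its through-blocks gives $p=p_1\otimes\dots\otimes p_t$ with $t(p_i)=1$. Closing off the other factors with duality partitions shows that $p_i\in\CC$. So $u_p=v_1\otimes\dots\otimes v_t$, where $v_i:=u_{p_i}$ acts on $\C^n$.

If $v$ is a representation on $E$, then $v\otimes\ov v$ acts on $\End(E)$ by $X\mapsto v(X\otimes1)v^*$, and the multiplication of $\End(E)$ is an intertwiner. Let $v'$ be a representation on $F$. Then $X\mapsto X\otimes1$ from $\End(E)$ to $\End(E\otimes F)$ is an intertwiner, and so is its adjoint, the partial trace. The same holds for $\id\otimes\Phi$ whenever $\Phi\in\End(v'\otimes\ov{v'})$.

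In case (ii), we claim that the projection $\diag\colon M_n\to M_n$ onto the diagonal lies in $\End(v_i\otimes\ov{v_i})$. By rotating the four-block, it lies in $\End(u\otimes\ov u)$ and in $\End(\ov u\otimes u)$. As $p_i$ is noncrossing, we have $J_{p_i}e_a=\psi_a\otimes e_a\otimes\eta$. Here $e_a$ sits at the last point of the through-block, and $\psi_a$ and $\eta$ are unit vectors. Starting from $X\in M_n$, form $J_{p_i}XJ_{p_i}^*$, trace out the factors of $\eta$, and apply $\diag$ to the last remaining factor. Then tensor with the identity on the factors of $\eta$ and compress by $J_{p_i}$. Each step is an intertwiner, and the result is $\diag(X)$.

\emph{Step 3: Induction.}
Let $w_i:=v_1\otimes\dots\otimes v_i$. Let $A_i\subseteq M_n^{\otimes i}$ be the largest subrepresentation of $w_i\otimes\ov{w_i}$ that belongs to $\langle\pi\rangle$. By Step~2, it is a subalgebra. By Step~1, we have $\xi\xi^*\in A_t$. Partial traces give $\xi_1\xi_1^*\otimes\dots\otimes\xi_i\xi_i^*\in A_i$.

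We show that $A_i=M_n^{\otimes i}$, starting with $A_0=\C$. If this holds for $i-1$, then $A_i$ contains $M_n^{\otimes(i-1)}\otimes1$. Thus $A_i=M_n^{\otimes(i-1)}\otimes B$ for a subalgebra $B\subseteq M_n$ containing $\xi_i\xi_i^*$. A permutation matrix $g$ defines a character of $\OO(G_n(\CC))$ that maps every $v_k$ to $g$. Hence $B$ is invariant under conjugation by $S_n$, and it contains $X_{ab}:=(e_a-e_b)(e_a-e_b)^*$ for all $a\neq b$.

In case (i), the same argument works for $O_n$, so $B$ contains all matrix units $e_{aa}$. In case (ii), $B$ contains all $\diag(X_{ab})=e_{aa}+e_{bb}$, and so again all $e_{aa}$. Since $e_{aa}X_{ab}e_{bb}=-e_{ab}$, we get $B=M_n$.

We have shown that $u_p\otimes\ov{u_p}\in\langle\pi\rangle$. As $u_p$ is contained in $u_p\otimes\ov\pi\otimes\pi$, and hence in $u_p\otimes\ov{u_p}\otimes\pi$, it follows that $u_p\in\langle\pi\rangle$.
\end{proof}

\subsection{Group-theoretical categories}

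Let a finite group $Q$ act on a finitely generated group $\Gamma$. The semidirect product $\widehat\Gamma\rtimes Q$ has the algebra $\C[\Gamma]\otimes C(Q)$. Its representations are the graded Hilbert spaces $W=\bigoplus_{\gamma\in\Gamma}W_\gamma$ with a unitary action of $Q$ such that $\sigma W_\gamma=W_{\sigma(\gamma)}$. Intertwiners are the graded equivariant maps. Degrees multiply in tensor products and are inverted by conjugation. Raum--Weber~\cite{RW15} showed that the easy quantum group of a group-theoretical orthogonal category is $\widehat\Gamma\rtimes S_n$ for a quotient $\Gamma$ of $\Z_2^{*n}$.

\begin{lemma}\label{lem:generate}
Let $w$ be a representation of $\widehat\Gamma\rtimes Q$ whose degrees generate $\Gamma$. If $\langle w\rangle$ contains all representations concentrated in degree $1$, then it contains all representations.
\end{lemma}
\begin{proof}
Let $W'$ be irreducible. Choose $W\in\langle w\rangle$ that has a degree in common with $W'$. Then $N:=(W'\otimes\ov W)_1$ is nonzero and belongs to $\langle w\rangle$. By Frobenius reciprocity, $W'$ is contained in $N\otimes W$.
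\end{proof}

The quantum groups $\widehat\Gamma\rtimes S_n$ need not be easy~\cite{RW15}. For quotients $\Gamma$ of $\Z_2^{*n}$, Maassen~\cite{M} described their intertwiners by orbit sums. With sufficiently many levels, orbit sums can be traded for partition vectors.

\begin{proposition}\label{prop:semidirect}
For $n\geq2$ and every action of $S_n$ on a finitely generated group $\Gamma$, the quantum group $\widehat\Gamma\rtimes S_n$ is spatial.
\end{proposition}
\begin{proof}
Call $\ii\in[n]^m$ surjective if all $n$ values occur in it. The group $S_n$ acts freely on the surjective tuples, and the number of orbits tends to infinity with $m$. For large $m$, there is thus an equivariant map $\deg\colon[n]^m\to\Gamma$ whose image generates $\Gamma$ and which is $1$ on all other tuples. This grading and the diagonal action of $S_n$ define a representation $w$ on $(\C^n)^{\otimes m}$. The constant tuples span a faithful representation of $S_n$ in degree $1$. By Lemma~\ref{lem:generate}, $w$ generates $\widehat\Gamma\rtimes S_n$.

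Fix $x$. For a partition $q$ of the $m|x|$ points with at most $n$ blocks, let $\xi_q$ be the sum of the basis vectors whose labels agree exactly on the blocks of $q$. These are the orbit sums of $S_n$. So $\Hom(1,w^x)$ is spanned by the $\xi_q$ with $q\in I$, where $I$ is the set of $q$ for which $\xi_q$ has degree $1$. If $q$ has fewer than $n$ blocks, then no column of such a labeling is surjective, so $q\in I$. Hence $I$ is closed under merging blocks. Now $T_q$ is the sum of all $\xi_{q'}$ with $q'$ equal to or coarser than $q$. By triangularity, the $T_q$ with $q\in I$ also span $\Hom(1,w^x)$. Apply Lemma~\ref{lem:criterion}.
\end{proof}

\begin{theorem}\label{thm:gt}
Let $n\geq5$. Every quotient of $\widehat\Gamma\rtimes S_n$ is spatial or the dual of a discrete group.
\end{theorem}
\begin{proof}
Let the quotient be generated by $w$, and put $\RR:=\langle w\rangle$. The degrees of $w$ generate a finitely generated $S_n$-invariant subgroup $\Lambda\subseteq\Gamma$. The members of $\RR$ concentrated in degree $1$ are the representations of $S_n/K$ for a normal subgroup $K$. For $W\in\RR$, one of them is
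\[
 (W\otimes\ov W)_1=\bigoplus_\gamma\End(W_\gamma).
\]
So $K$ commutes with this algebra, that is, it acts by scalars on every $W_\gamma$. In particular, $K$ fixes $\Lambda$ pointwise.

If $K=S_n$, then all irreducible members of $\RR$ have dimension one, and the quotient is a group dual. Otherwise, $K$ is trivial or $A_n$. It is then perfect and acts trivially on every $W\in\RR$. By Lemma~\ref{lem:generate}, the quotient is $\widehat\Lambda\rtimes(S_n/K)$. Since $S_n/K$ is $S_n$ or $S_2$, Proposition~\ref{prop:semidirect} applies.
\end{proof}

\section{Quotients that are not spatial}\label{sec:negative}

By Lemma~\ref{lem:criterion}, a quantum group is not spatial if its classical version is not. We therefore study classical groups.

Until Section~\ref{sec:consequences}, let $G=G_\nn(\CC)$ be a classical group and put $V:=\C^\nn$. By Theorem~\ref{thm:tk}, the fixed vectors of $G$ in tensor products of $V$ and $\ov V$ are spanned by partition vectors, and a unitary on $V$ that fixes all of them lies in $G$. Levels of weight one do not affect the maps $T_p$. We delete them and assume that all $n_i\geq2$.

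Let $s$ denote the operator, on any $\C^\ba$ with all $a_i\geq2$, that exchanges $e_1$ and $e_2$ in every tensor factor. It is real and commutes with all partition maps. In particular, $s\in G$.

\subsection{Permutation representations}

\begin{definition}
A representation of $G$ on $\C^\ba$ with $\ba$ non-empty is \emph{admissible} if there is an embedding $j$ such that $T_j\colon\C^\ba\to V\otimes\ov V$ is an intertwiner.
\end{definition}

The embedding determines the representation, so there are finitely many admissible representations. On each of them, the element $s\in G$ acts as the operator $s$. Applying tensor powers of $T_j^*$, we see that the fixed vectors in $(\C^\ba)^{\otimes k}$ are spanned by partition vectors. For a partition vector in a $k$-fold tensor product, we call the points of the $a$-th factor its $a$-th \emph{leg}.

\begin{lemma}\label{lem:perm}
If some admissible representation permutes the standard basis, then $G$ has a closed subgroup of index two.
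\end{lemma}
\begin{proof}
Choose such a representation on $\C^\ba$ with $\ba$ of minimal length $t$, and put $X:=[\ba]$. Minimality has two consequences.
\begin{enumerate}
\item If a subset of $X$ defined by equations $i_k=i_l$ between coordinates of equal weight is $G$-invariant, then all these equations have $k=l$. Indeed, its span is the range of an embedding, and so gives an admissible permutation representation.
\item If the equivalence relation of agreeing on a set $Y\subseteq[t]$ of coordinates is $G$-invariant, then $Y$ is empty or $[t]$. Indeed, $G$ permutes the classes, and the map sending a class to the sum of its elements is given by an embedding.
\end{enumerate}

A fixed partition vector in $(\C^\ba)^{\otimes k}$ is the indicator function of an invariant set $R\subseteq X^k$. By (1), applied to the projections of $R$ to $X$, no block has two points in the same leg. The projection of $R$ to two legs is therefore of the form
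\[
 R'=\{(\ii,\ii')\mid i_y=i'_{\sigma(y)}\text{ for all }y\in Y\}
\]
with an injection $\sigma\colon Y\to[t]$. Two elements of $X$ have a common right partner in $R'$ exactly if they agree on $Y$. By (2), $Y$ is empty or $[t]$. In the second case, (1) applied to $\{\ii\mid(\ii,\ii)\in R'\}$ gives $\sigma=\id$.

So any two legs are either not joined or joined level by level. Hence $R$ is invariant under $\Sym(X)$. It follows that $G$ and $\Sym(X)$ have the same fixed vectors, and thus the same orbits on $X^k$. Taking $k=|X|$ shows that $G\to\Sym(X)$ is onto. Since $|X|\geq2$, the sign gives the required subgroup.
\end{proof}

\subsection{Frames and links}

In this and the next subsection, we assume that $G$ has no closed subgroup of index two.

\begin{definition}
A \emph{frame} is a space $E=\C^\ba$ with a homomorphism $\rho_E\colon G\to PU(E)$ such that the conjugation representation on $\End(E)=\C^\ba\otimes\C^\ba$ is admissible. We write $|E|$ for the length of $\ba$. A \emph{link} is a partition map between tensor products of frames that commutes with the action of each element of $G$ up to a scalar.
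\end{definition}

There are finitely many frames, and $1\leq|E|\leq m$. If $m\geq1$, then $V$ is a frame. Each frame $E$ has a conjugate frame $\ov E$, which is the same space with the complex conjugate homomorphism. It is a frame because transposition $\End(\ov E)\to\End(E)$ is an equivariant embedding. Adjoints, tensor products, rotations and products of links are links, up to positive factors.

\begin{lemma}\label{lem:links}
Let $\xi\in E_1\otimes\dots\otimes E_k$ be a link. Then there are $E_{ab}=\ov{E_{ba}}$ for $a\neq b$, each a frame or $\C$, and embeddings $j_a$ such that the maps $T_{j_a}\colon\bigotimes_{b\neq a}E_{ab}\to E_a$ are links and
\[
 \xi=(T_{j_1}\otimes\dots\otimes T_{j_k})\bigotimes_{a<b}\omega_{ab},
 \qquad \omega_{ab}:=\sum_\ii e_\ii\otimes e_\ii\in E_{ab}\otimes E_{ba},
\]
up to the order of the tensor factors.
\end{lemma}
\begin{proof}
For $k\leq1$ there is nothing to prove. Let $j_a$ be the embedding that has the $a$-th leg as its lower row, and one upper point for each block meeting this leg and another one. Let $J_a$ be the normalization of $T_{j_a}$.

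Fix $b\neq a$. The domain of $J_a$ is $E_{ab}\otimes C\otimes F$. The first factor belongs to the blocks meeting only the legs $a$ and $b$. The second belongs to the blocks meeting $a$, $b$ and a third leg, and the last to the blocks not meeting $b$. Up to a scalar,
\[
 \xi=\sum_{\ii,\mu,\nu,\nu'}J_a(e_\ii\otimes e_\mu\otimes e_\nu)\otimes J_b(e_\ii\otimes e_\mu\otimes e_{\nu'})\otimes\psi_{\mu\nu\nu'}.
\]
The vectors $\psi_{\mu\nu\nu'}$ in the remaining legs are orthonormal, because all blocks labeled by $\mu$, $\nu$ and $\nu'$ meet those legs. Trace out the remaining legs in $\xi\xi^*$, and apply all linear functionals on $\End(E_b)$. The result is the space
\[
 A_{ab}=J_a\big(\End(E_{ab})\otimes D\otimes1\big)J_a^*\subseteq\End(E_a),
\]
where $D$ is the algebra of diagonal matrices on $C$. As $\xi\xi^*$ is fixed, $G$ acts on $A_{ab}$ by $*$-automorphisms.

Thus $G$ permutes the minimal central projections $J_a(1\otimes e_\mu e_\mu^*\otimes1)J_a^*$. Up to a scalar, these are the images of the vectors $e_\mu$ under the map of an embedding. If $C\neq\C$, we obtain an admissible permutation representation, contrary to Lemma~\ref{lem:perm}. So no block meets three legs, and the formula for $\xi$ follows.

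Moreover, the action on $A_{ab}\cong\End(E_{ab})$ makes $E_{ab}$ a frame unless $E_{ab}=\C$. The group $G$ preserves the range of $J_a$, since $J_aJ_a^*$ is the unit of $A_{ab}$. The algebras $\End(E_{ab})$ with $b\neq a$ generate all operators on the domain of $J_a$, so $T_{j_a}$ is a link. Applying the $J_a^*$ to $\xi$ shows that the line through $\bigotimes\omega_{ab}$ is invariant. Then so is the line through each $\omega_{ab}$, which means that $E_{ba}=\ov{E_{ab}}$.
\end{proof}

\subsection{The structure theorem}

\begin{theorem}\label{thm:structure}
Let $G$ be a spatial compact group without a closed subgroup of index two. Then there is a continuous surjective homomorphism $Z\times L\to G$, where $Z\subseteq\T$ is a closed subgroup and $L$ is a finite product of groups $U_d$, $O_d$ and $Sp(d)$. Each symplectic factor is mapped injectively onto a proper subgroup of $G$.
\end{theorem}
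\begin{proof}
Let $Z$ be the group of scalars in $G$. If $m=0$, then $G=Z$, so let $m\geq1$. Let $L_t$ be the group of families of unitaries $g_E\in U(E)$, indexed by the frames with $|E|\leq t$, that satisfy $g_{\ov E}=\ov{g_E}$ and commute with all links between tensor products of these frames. Put $L:=L_m$.

For $g\in L$, the unitary $g_V$ fixes all partition vectors fixed by $G$, so $g_V\in G$. The embedding of $E\otimes\ov E$ into $V\otimes\ov V$ is a link, and hence
\begin{equation}\label{eq:lift}
 \rho_E(g_V)=[g_E]\in PU(E)\qquad\text{for every frame }E.
\end{equation}
We show that $(\lambda,g)\mapsto\lambda g_V$ has the required properties.

\emph{Step 1: The factors of $L$.}
By Lemma~\ref{lem:links}, in the definition of $L_t$ it suffices to consider links $T\colon E_1\otimes\dots\otimes E_r\to E$, $r\geq0$, that come from embeddings. Let $|E|=t$. Call such a link \emph{proper} if all $|E_i|<t$. If it is not proper, then $r=1$ and $T$ is a permutation of levels. These permutations and the complex conjugations $E\to\ov E$ generate a finite groupoid of unitary and antiunitary maps between frames with $t$ levels. We call its elements \emph{arrows}. Let $D_E\subseteq E$ be the span of the ranges of the proper links. Every arrow $E\to F$ maps $D_E$ onto $D_F$.

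Let $g\in L_{t-1}$. For proper links $T$ and $T'$ into $E$, the map $T^*T'$ commutes with $g$. Therefore
\[
 \tilde g_E(Tv):=T(gv)
\]
defines a unitary on $D_E$, which we extend by the identity on $D_E^\perp$. The family $(\tilde g_E)$ is multiplicative in $g$ and commutes with all arrows. The elements of $L_t$ extending $g$ are exactly those which commute with all arrows and agree with $\tilde g_E$ on each $D_E$. Choose one frame $E$ in every component of the groupoid, and let $\Sigma_E$ be the group of arrows from $E$ to itself. Then
\[
 L_t\cong L_{t-1}\times\prod_EK_E,\qquad
 K_E:=\{k\in U(D_E^\perp)\mid k\text{ commutes with }\Sigma_E\}.
\]

Regard $D_E^\perp$ as a real orthogonal representation of the finite group generated by $\Sigma_E$ and multiplication by $\mathrm i$. Then $K_E$ is the centralizer of this group in the orthogonal group. By Schur's lemma, it has one factor $O_d$, $U_d$ or $Sp(d)$ for each isotypic component of real, complex or quaternionic type. As $L_0$ is trivial, $L$ has the stated form.

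\emph{Step 2: Symplectic factors.}
Let $K$ be a symplectic factor of $K_E$, and put $e:=e_1\otimes\dots\otimes e_1\in E$. The projection $e'$ of $e$ to $D_E^\perp$ is fixed by $\Sigma_E$. So $\C e'$ is a submodule of real dimension at most two. An irreducible module of quaternionic type has real dimension divisible by four. Hence $e$ is orthogonal to the quaternionic components, and $K$ fixes $e$.

If $g\in K$ and $g_V=1$, then $g_E$ is a scalar by~\eqref{eq:lift}. It fixes $e$, so $g=1$. Further, $\rho_E(s)=[s]$ moves the line $\C e$. Thus $s$ is not in the image of $K$.

\emph{Step 3: Surjectivity.}
Let $h\in G$. We construct inductively $g\in L_t$ with $[g_E]=\rho_E(h)$ whenever $|E|\leq t$. Suppose that $g\in L_{t-1}$ has been found. Let $E$ be one of the chosen frames with $t$ levels, and let $h_E\in U(E)$ be a lift of $\rho_E(h)$. There are scalars of modulus one with
\[
 h_ET=\lambda_T\,Tg,\qquad \gamma h_E\gamma^{-1}=\mu_\gamma h_E
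\]
for all proper links $T$ into $E$ and all $\gamma\in\Sigma_E$. We claim that after rescaling $h_E$, all of them equal $1$.

Suppose first that $D_E\neq0$. Since $g$ commutes with $T^*T'$, we have
\[
 T^*T'=(h_ET)^*(h_ET')=\ov{\lambda_T}\lambda_{T'}\,T^*T'.
\]
By~\eqref{eq:nonzero}, all $\lambda_T$ agree, and we rescale so that they equal $1$. Then $h_E=\tilde g_E$ on $D_E$. As $\tilde g_E$ commutes with $\Sigma_E$, all $\mu_\gamma$ equal $1$.

Now suppose that $D_E=0$. A unitary $\gamma\in\Sigma_E$ is a permutation matrix fixing $e$, so its trace is positive. Taking traces in $h_E^{-1}\gamma h_E=\mu_\gamma\gamma$ gives $\mu_\gamma=1$. If there is an antiunitary $\gamma_0\in\Sigma_E$, we multiply $h_E$ by a square root of $\mu_{\gamma_0}$. Then $h_E$ commutes with $\gamma_0$, and hence with all of $\Sigma_E$.

This proves the claim. By Step~1, the chosen $h_E$ determine an extension of $g$ to an element of $L_t$. It lifts $\rho_F(h)$ for all $F$ with $t$ levels, because arrows intertwine the projective actions. For $t=m$ we obtain $h=\lambda g_V$ with a scalar $\lambda$. Since $h$ and $g_V$ lie in $G$, we have $\lambda\in Z$.
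\end{proof}

\subsection{Simple groups and counterexamples}\label{sec:consequences}

\begin{corollary}\label{cor:simple}
Let $G$ be a non-abelian finite simple group or a compact connected Lie group with simple Lie algebra. Then $G$ is spatial if and only if $G\cong PU_N$ with $N\geq2$, or $G\cong PO_N$ with $N\geq3$ odd.
\end{corollary}
\begin{proof}
The listed groups are projective versions of easy groups, so they are spatial. Conversely, let $G$ be spatial. It has no closed subgroup of index two, and its proper closed normal subgroups are central. So one of the factors in Theorem~\ref{thm:structure} maps onto $G$. This factor is neither $Z$ nor symplectic. Finite quotients of $U_d$ and $O_d$ have order at most two, so $G$ is connected.

If the factor is $U_d$, then its connected center maps trivially into the finite center of $G$. As $PU_d$ is simple, $G\cong PU_d$. If the factor is $O_d$, then $d\geq3$, and $\mathfrak{so}_d$ has no proper nonzero $O_d$-invariant ideal. The kernel is therefore finite. It centralizes $SO_d$ and so lies in $\{\pm1\}$. Since $G$ is connected, the kernel is $\{\pm1\}$ and $d$ is odd.
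\end{proof}

For instance, $SU_N$ with $N\geq2$, the groups $Sp(k)$ and the exceptional groups are not spatial.

\begin{corollary}\label{cor:adjoint}
Let $G$ be a connected spatial compact group. Then $G/Z(G)$ is spatial if and only if the Lie algebra of $G$ has no ideal $\mathfrak{sp}(k)$ with $k\geq3$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:structure} to $G$. For even $d\geq4$, a reflection in $O_d$ induces an outer automorphism of $\mathfrak{so}_d$. Since $G$ is connected, the Lie algebra of such a factor is mapped to zero. So all simple factors of $G$ have type $A$, $B$ or $C$.

If there is no factor $C_k$ with $k\geq3$, then $G/Z(G)$ is a product of groups $PU_N$ and groups $PO_N$ with $N$ odd. Let the corresponding groups $U_N$ and $O_N$ act on separate levels. The resulting group is spatial by Lemma~\ref{lem:criterion}, and $G/Z(G)$ is its projective version.

Conversely, suppose that $G/Z(G)$ is spatial and has a factor $C_k$ with $k\geq3$. In Theorem~\ref{thm:structure} for $G/Z(G)$, this factor can only come from a factor $Sp(k)$ of $L$. Then $-1\in Sp(k)$ maps to a nontrivial central element. But $G/Z(G)$ has trivial center.
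\end{proof}

We finish with the counterexamples.

\begin{example}\label{ex:symplectic}
Let $n\geq2$, and let $F=F_\sigma$ permute the factors of $(\C^n)^{\otimes4}$ by a cycle $\sigma$ of length four. The free orthogonal quantum group $G=O^+(F)$ is defined by $F\ov u=uF$. It is spatial because $F$ is a partition map, see also~\cite{F24}.

The relation implies that $u$ commutes with the involution $F^2$. Its eigenspaces for $1$ and $-1$ have dimensions
\[
 d=n^2(n^2+1)/2\qquad\text{and}\qquad 2k=n^2(n^2-1)/2.
\]
In real orthonormal bases of these spaces, $u=u_+\oplus u_-$ and $F=F_+\oplus F_-$ with $F_\pm^2=\pm1$. The relations separate, so $\OO(G)$ is the free product of $\OO(O^+(F_+))$ and $\OO(O^+(F_-))$. This is an instance of Wang's decomposition~\cite{Wa}.

Thus $O^+(F_-)$ is a quotient of $G$, generated by a subrepresentation of $u$ itself. Its classical version consists of the unitaries commuting with an antiunitary of square $-1$, so it is $Sp(k)$. By Corollary~\ref{cor:simple} and Lemma~\ref{lem:criterion}, $O^+(F_-)$ is not spatial.

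Moreover, $G_\cl\cong O_d\times Sp(k)$. If $n\geq3$ is odd, then $d$ is odd, and the projective version of $G_\cl$ is the connected spatial group $SO_d\times Sp(k)$. By Corollary~\ref{cor:adjoint}, its quotient by its center is not spatial.
\end{example}

\begin{example}\label{ex:easy}
Let $n\geq4$, and let $\CC$ be the noncrossing category on one level generated by the partition consisting of three white lower singletons. Composing this partition with its adjoint and closing two strands shows that $u$ commutes with the projection onto $e_1+\dots+e_n$. In a real orthonormal basis we get $u=v\oplus\chi$, and the defining relation becomes $\chi^3=1$. Hence
\[
 \OO(G_n(\CC))=\OO(U_{n-1}^+)*\C[\Z_3].
\]
Let $H$ be the quotient generated by $\chi$ and the representations $w_k:=v\otimes\chi^k\otimes\ov v$ on $M_{n-1}$, where $k\in\Z_3$. Matrix multiplication is an intertwiner from $w_k\otimes w_l$ to $w_{k+l}$. A character of $\OO(H)$ therefore gives unitary operators $\varphi_k$ on $M_{n-1}$ with
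\[
 \varphi_k(X)\varphi_l(Y)=\varphi_{k+l}(XY).
\]
It follows that $\varphi_0$ is conjugation by a unitary, that $\varphi_1(1)$ is a scalar $\lambda$ with $\lambda^3=1$, and that $\varphi_k=\lambda^k\varphi_0$. Together with the value on $\chi$, this embeds $H_\cl$ into $PU_{n-1}\times\Z_3\times\Z_3$.

The embedding is onto. Let $\zeta$ generate $\Z$, and let $g\in U_{n-1}$. The assignments $v\mapsto g\zeta$ and $\chi\mapsto\chi$ define a $*$-homomorphism to $\C[\Z*\Z_3]$. It maps $\OO(H)$ into the group algebra of $\langle\chi,\zeta\chi\zeta^{-1}\rangle\cong\Z_3*\Z_3$, whose two generators can be sent to arbitrary cube roots of unity.

So $H_\cl$ has no closed subgroup of index two, and its group of components is $\Z_3\times\Z_3$. The group of components of $Z\times L$ in Theorem~\ref{thm:structure} is the product of a cyclic group and a $2$-group, which has no such quotient. Hence $H$ is not spatial. In particular, the hypothesis in Theorem~\ref{thm:nc} cannot be dropped.
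\end{example}

\end{document}
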